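\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\esp{\mathbb E}
\newcommand\C{\mathbb C}
\newcommand\Sym{\mathfrak S}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\NC{\mathrm{NC}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\title{A short proof of the $\mathfrak S_k$-circular limit theorem\\
for random tensor flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
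\maketitle

\begin{abstract}
Dartois, Male and Nechita proved that the square flattenings of a large random
tensor of order $2k$ with i.i.d.\ entries converge to a circular family over
the group algebra of $\Sym_k$. We give a short and elementary proof of their
theorem, under the same assumptions. It rests on two facts. The expected
product of two flattenings is exactly a multiple of a permutation of the tensor
legs. The expected product of any number of flattenings obeys an asymptotic
non-crossing Wick formula, for a reason unrelated to tensors. The proof also
identifies the limiting conditional expectation with the ordinary entrywise
expectation, up to an error that tends to zero in norm.
\end{abstract}

\noindent Primary 15B52, 46L54; Keywords: Random Tensors, Flattenings,
Operator-Valued Free Probability, Wick Formula

\tableofcontents

\section{Introduction and presentation of the model}

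Fix an integer $k\geq 1$ and write $[N]=\{1,\dots,N\}$. We regard a tensor
$M_N\in(\C^N)^{\otimes 2k}$ as a function on $[N]^{2k}=I\times I$, where
\[
I=[N]^k,\qquad n=|I|=N^k .
\]
A permutation $\alpha\in\Sym_r$ acts on $z\in[N]^r$ by
$\alpha\cdot z=(z_{\alpha(1)},\dots,z_{\alpha(r)})$. Products of permutations
are read from left to right, $(\alpha\beta)(h)=\beta(\alpha(h))$, so that
$\alpha\cdot(\beta\cdot z)=(\alpha\beta)\cdot z$. This is the convention under
which the formulas of \cite{DMN} quoted below hold as written.

\begin{definition}
The \emph{flattening} of $M_N$ labelled by $\sigma\in\Sym_{2k}$ is the
$n\times n$ matrix
\[
M_{N,\sigma}(i,j)=M_N\big(\sigma^{-1}\cdot(i,j)\big),\qquad i,j\in I .
\]
\end{definition}

The random model is that of \cite{DMN}. It includes real and complex Gaussian
tensors as well as diluted ones.

\begin{hypothesis}\label{Hyp}
The entries of $M_N$ are independent copies of a centered complex random
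variable $m_N$, all of whose moments are finite. There are $c>0$ and $c'\in\C$
such that, as $N\to\infty$,
\[
n\,\esp\big[|m_N|^2\big]\to c,\qquad
n\,\esp\big[m_N^2\big]\to c',\qquad
n\,\esp\big[m_N^{p}\,\overline{m_N}^{\,q}\big]\to0
\quad\text{whenever }p+q>2 .
\]
\end{hypothesis}

Dartois, Male and Nechita \cite{DMN} showed that the flattenings of such a
tensor converge jointly to an operator-valued circular family
(Theorem~\ref{MainTh} below). Their work follows results on the freeness of a
matrix from its transpose \cite{MP} and on marginals of random quantum states
\cite{DLN}, and they apply it to the spectra of random bosonic and fermionic
states. Their proof uses the method of traffics \cite{Male}. A moment is
expanded over the quotients of a hypergraph, the quotients of leading order are
determined, and the conditional expectation is recovered by summing over the
permutations along which hyperedges are glued.

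The purpose of this paper is to give a simpler proof, in which the index
configurations of leading order never have to be described. We expand over
partitions of the \emph{factors} of a product rather than of the tensor
indices. One counting bound discards everything except the non-crossing
pairings. These are then evaluated exactly, at finite $N$, by iterating the
formula for a product of two factors. The same formula gives the covariance.

Several of the ideas come from earlier work. The count that discards crossing
pairings (the second bound of Lemma~\ref{Count}) is due to Popa
\cite[Section~2]{Popa}, who used it for entry permutations of a Gaussian
matrix; we include a proof. Related counts for matrices with symmetries appear
in the work of Schenker and Schulz-Baldes \cite{SSB}. Operator-valued
semicircular limits of random matrices go back to Shlyakhtenko \cite{Shl}. The
plan of first keeping the non-crossing terms at finite size, and only then
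passing to the limit in the covariance, is used for general Gaussian matrices
in \cite{BBvH,JLNP}. Classical cumulants are a standard way of going beyond the
Gaussian case, see for instance \cite{BvH}. None of the results of these papers
is assumed here. Our contribution is to observe that, for flattenings, this
plan can be carried out exactly inside the group algebra, so that it yields the
whole theorem of \cite{DMN}.

To see where the group algebra comes from, take $k=2$ and put
$c_N=n\,\esp|m_N|^2$. A direct computation of the entries gives
\[
\esp\big[M_{N,\id}M_{N,(1\,2)}^*\big]=c_N F,\qquad
\esp\big[M_{N,\id}M_{N,(2\,3)}^*\big]=\frac{c_N}{N}\,\mathrm{Id},
\]
where $F$ is the flip $v\otimes w\mapsto w\otimes v$. The normalized traces of
both matrices tend to zero. The second matrix is small and can be neglected
inside a longer product, whereas the first cannot. We shall see that every
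product of two flattenings behaves in one of these two ways.

\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{Sec:Result} recalls the definitions, and states the theorem
together with the two propositions from which it follows. These are proved,
independently of each other, in Sections~\ref{Sec:Two} and~\ref{Sec:Wick}.
Section~\ref{Sec:End} deduces the theorem.

\section{The limit of the flattenings}\label{Sec:Result}

\subsection{Circular families over the group algebra}\label{Sec:Def}

Let $\C\Sym_k$ be the group algebra, with basis $(u_\eta)_{\eta\in\Sym_k}$,
product $u_\eta u_{\eta'}=u_{\eta\eta'}$ and involution
$u_\eta^*=u_{\eta^{-1}}$. We write $\cP(L)$, $\NC(L)$ and $\NC_2(L)$ for the
sets of partitions, non-crossing partitions and non-crossing pairings of $[L]$,
and $|\pi|$ for the number of blocks of $\pi$. The following notions are those
of \cite{Speicher}, in the terminology of \cite{DMN}.

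\begin{definition}\label{DefCirc}
\begin{enumerate}
\item A \emph{$\Sym_k^*$-probability space} $(\cA,\C\Sym_k,\cE)$ consists of a
$^*$-algebra $\cA$ containing $\C\Sym_k$ as a unital $^*$-subalgebra, and of a
unital completely positive linear map $\cE:\cA\to\C\Sym_k$ satisfying
$\cE(bab')=b\,\cE(a)\,b'$ for $a\in\cA$ and $b,b'\in\C\Sym_k$.
\item Its \emph{free cumulants} are the multilinear maps
$\cK_L:\cA^L\to\C\Sym_k$ determined by
\begin{equation}\label{FreeMC}
\cE(a_1\cdots a_L)=\sum_{\xi\in\NC(L)}\cK_\xi(a_1,\dots,a_L).
\end{equation}
Here $\cK_\xi=\cK_L$ if $\xi$ has one block. Otherwise $\cK_\xi$ is computed by
the \emph{nesting rule}: take the leftmost block that is an interval
$\{p,\dots,q\}$, delete it together with its arguments, and multiply $a_{p-1}$
on the right by $\cK_{q-p+1}(a_p,\dots,a_q)$. If $p=1$, multiply $a_{q+1}$ on
the left instead.
\item A family $(m_\sigma)$ in $\cA$ is \emph{centered and $\Sym_k$-circular}
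if $\cK_L(m_{\sigma_1}^{\eps_1}b_1,\dots,m_{\sigma_L}^{\eps_L}b_L)=0$ for all
$L\neq2$, all labels $\sigma_\ell$, all $\eps_\ell\in\{1,*\}$ and all
$b_\ell\in\C\Sym_k$.
\end{enumerate}
\end{definition}

The matrices $U_{N,\eta}(i,j)=\one\{i=\eta\cdot j\}$, which permute the legs of
$(\C^N)^{\otimes k}$, form a unitary representation of $\Sym_k$. For
$b=\sum_\eta b(\eta)u_\eta$ we set $b_N=\sum_\eta b(\eta)U_{N,\eta}$. For an
$n\times n$ random matrix $A$, we denote by $\esp[A]$ its entrywise expectation
and we set
\[
\Phi_N(A)=\frac1n\,\mathrm{Tr}\,\esp[A],\qquad
\cE_N(A)=\sum_{\eta\in\Sym_k}\Phi_N(AU_{N,\eta}^*)\,u_\eta .
\]

\begin{definition}
The flattenings \emph{converge in $\Sym_k^*$-distribution} to a family
$(m_\sigma)_{\sigma\in\Sym_{2k}}$ if, for every $L\geq1$ and every choice of
$\sigma_\ell$, $\eps_\ell$ and $\eta_\ell$,
\[
\cE_N\big(M_{N,\sigma_1}^{\eps_1}U_{N,\eta_1}\cdots
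M_{N,\sigma_L}^{\eps_L}U_{N,\eta_L}\big)\longrightarrow
\cE\big(m_{\sigma_1}^{\eps_1}u_{\eta_1}\cdots
m_{\sigma_L}^{\eps_L}u_{\eta_L}\big).
\]
\end{definition}

In \cite{DMN}, the map $\cE_N$ is written in the basis $(U_{N,\eta})$ and
limits are taken coefficient by coefficient, which amounts to the same thing.

We measure errors in the norm $\|A\|=\max_i\sum_j|A(i,j)|$. It is unchanged
when $A$ is multiplied on either side by a permutation matrix, and
$|\Phi_N(A)|\leq\|\esp[A]\|$. Moreover $\Phi_N(U_{N,\eta})$ is the proportion
of $i\in I$ fixed by $\eta$, which is at most $1/N$ if $\eta\neq\id$. Hence,
for random matrices $A_N$ and $b\in\C\Sym_k$,
\begin{equation}\label{NormToE}
\big\|\esp[A_N]-b_N\big\|\to0\quad\Longrightarrow\quad\cE_N(A_N)\to b .
\end{equation}

\subsection{Main result and ingredients of the proof}

For $\eta,\eta'\in\Sym_k$, let $\eta\sqcup\eta'\in\Sym_{2k}$ send $h$ to
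$\eta(h)$ and $k+h$ to $k+\eta'(h)$, for $h\in[k]$. Let $\tau\in\Sym_{2k}$
exchange $h$ and $k+h$ for every $h\in[k]$. Thus
\[
(\eta\sqcup\eta')\cdot(i,j)=(\eta\cdot i,\eta'\cdot j),\qquad
\tau\cdot(i,j)=(j,i),\qquad
\tau(\eta\sqcup\eta')\tau=\eta'\sqcup\eta .
\]

\begin{theorem}[Dartois, Male and Nechita \cite{DMN}]\label{MainTh}
Under Hypothesis~\ref{Hyp}, there are a $\Sym_k^*$-probability space
$(\cA,\C\Sym_k,\cE)$ and a centered $\Sym_k$-circular family
$(m_\sigma)_{\sigma\in\Sym_{2k}}$ in $\cA$ to which the flattenings of $M_N$
converge in $\Sym_k^*$-distribution. For $\sigma,\sigma'\in\Sym_{2k}$ and
$\eta,\eta'\in\Sym_k$,
\begin{align}
\cE(m_\sigma u_\eta m_{\sigma'}^*)&=c\,u_{\eta'}
&&\text{if }\sigma=(\eta'\sqcup\eta)\sigma',\label{Cov1}\\
\cE(m_\sigma^* u_\eta m_{\sigma'})&=c\,u_{\eta'}
&&\text{if }\sigma=(\eta\sqcup\eta')\sigma',\label{Cov2}\\
\cE(m_\sigma u_\eta m_{\sigma'})&=c'u_{\eta'}
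&&\text{if }\sigma=\tau(\eta\sqcup\eta')\sigma',\label{Cov3}
\end{align}
and each left-hand side is zero when no $\eta'$ satisfies the corresponding
condition.
\end{theorem}

To treat flattenings and their adjoints together, define for
$\alpha\in\Sym_{2k}$ and $\eps\in\{1,*\}$ the matrix
\[
X_{\alpha,\eps}(i,j)=M_N\big(\alpha^{-1}\cdot(i,j)\big)^{\eps},
\]
where a star on a scalar means complex conjugation. Then
\begin{equation}\label{Action}
M_{N,\sigma}=X_{\sigma,1},\qquad M_{N,\sigma}^*=X_{\tau\sigma,*},\qquad
U_{N,\eta}X_{\alpha,\eps}U_{N,\eta'}^*=X_{(\eta\sqcup\eta')\alpha,\eps}.
\end{equation}
The second identity holds because
$\sigma^{-1}\cdot(j,i)=(\tau\sigma)^{-1}\cdot(i,j)$. In the third, the $(i,j)$
entry of both sides is $X_{\alpha,\eps}(\eta^{-1}\cdot i,\eta'^{-1}\cdot j)$.

The first ingredient is an exact formula for products of two such matrices.

\begin{proposition}\label{Two}
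Let $\alpha,\beta\in\Sym_{2k}$ and $\rho=\alpha\beta^{-1}\tau$. There are
$\eta\in\Sym_k$ and an integer $d\geq0$, depending only on $\rho$, such that
for all $N$ and all $\eps,\eps'\in\{1,*\}$,
\[
\esp\big[X_{\alpha,\eps}X_{\beta,\eps'}\big]
=n\,\esp\big[m_N^{\eps}m_N^{\eps'}\big]\,N^{-d}\,U_{N,\eta}.
\]
We have $d=0$ if and only if $\rho$ fixes each of $k+1,\dots,2k$, and in that
case $\rho=\eta\sqcup\id$.
\end{proposition}

The second ingredient reduces longer products to products of two. For
$\xi\in\NC_2(L)$ and random matrices $X_1,\dots,X_L$, let
$\esp_\xi(X_1,\dots,X_L)$ be the deterministic matrix obtained from the
bilinear map $(X,Y)\mapsto\esp[XY]$ by the nesting rule. For example, the
pairing $\{\{1,4\},\{2,3\}\}$ gives $\esp\big[X_1\,\esp[X_2X_3]\,X_4\big]$.

\begin{proposition}\label{Wick}
Let $X_\ell=X_{\alpha_\ell,\eps_\ell}$ for $\ell\in[L]$, where $L\geq 1$ and
the labels do not depend on $N$. Then
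\[
\Big\|\,\esp[X_1\cdots X_L]-\sum_{\xi\in\NC_2(L)}
\esp_\xi(X_1,\dots,X_L)\Big\|\longrightarrow0 .
\]
\end{proposition}

\section{Proof of the formula for two factors}\label{Sec:Two}

We prove Proposition~\ref{Two}. The entries $X_{\alpha,\eps}(i,j)$ and
$X_{\beta,\eps'}(j,i')$ are read at the positions $\alpha^{-1}\cdot(i,j)$ and
$\beta^{-1}\tau\cdot(i',j)$ of the tensor. Entries at different positions are
independent and centered, so
\begin{equation}\label{PartialTrace}
\esp\big[X_{\alpha,\eps}X_{\beta,\eps'}\big](i,i')
=\esp\big[m_N^\eps m_N^{\eps'}\big]
\sum_{j\in I}\one\big\{(i,j)=\rho\cdot(i',j)\big\}.
\end{equation}
The sum is a partial trace of a permutation of $2k$ legs. We compute it by the
usual loop counting, one leg at a time.

For $\gamma\in\Sym_r$, let $\gamma'\in\Sym_{r-1}$ be obtained by deleting $r$
from its cycle. In the product of Kronecker symbols
\[
\one\{z=\gamma\cdot z'\}=\prod_{h=1}^r\delta(z_h,z'_{\gamma(h)}),
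\]
put $z_r=z'_r=t$ and sum over $t\in[N]$.
\begin{itemize}
\item If $\gamma(r)=r$, then $t$ occurs only in $\delta(t,t)$. The result is
$N$ times the product associated with $\gamma'$.
\item If $\gamma(r)\neq r$, then $t$ occurs only in
$\delta(z_{\gamma^{-1}(r)},t)\,\delta(t,z'_{\gamma(r)})$, whose sum is
$\delta(z_{\gamma^{-1}(r)},z'_{\gamma(r)})$. The result is the product
associated with $\gamma'$.
\end{itemize}
Start from $\rho$ and do this for $r=2k,\dots,k+1$. The sum in
\eqref{PartialTrace} becomes $N^{k-d}U_{N,\eta}(i,i')$, where $\eta$ is the
final permutation and $d$ is the number of times the second case occurs. In the
first case $\gamma'$ is simply the restriction of $\gamma$. Hence $d=0$ exactly
when $\rho$ fixes each of $k+1,\dots,2k$, and $\eta$ is then the restriction of
$\rho$ to $[k]$.\qed

\section{Proof of the non-crossing Wick formula}\label{Sec:Wick}

We prove Proposition~\ref{Wick}. The product structure of $I$ plays no role in
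this section. We only use that
$X_\ell(i,j)=M_N(\theta_\ell(i,j))^{\eps_\ell}$ for some bijections
$\theta_1,\dots,\theta_L$ of $I\times I$.

\subsection{Counting walks}

A \emph{walk} is a sequence $(i_0,\dots,i_L)$ in $I$, and its $\ell$-th
\emph{step} is $s_\ell=(i_{\ell-1},i_\ell)$. The walk is \emph{compatible} with
$\pi\in\cP(L)$ if $\theta_p(s_p)=\theta_q(s_q)$ whenever $p$ and $q$ lie in the
same block of $\pi$.

\begin{lemma}\label{Count}
The number of walks with a given origin $i_0$ that are compatible with $\pi$ is
at most $n^{|\pi|}$. It is at most $n^{|\pi|-1}$ if $\pi$ is a crossing
pairing.
\end{lemma}

\begin{proof}
Reveal the steps one at a time. Since the $\theta_\ell$ are bijections, the
first step revealed in a block determines all the others in that block. This
first step has at most $n$ possible values if one of its ends is already known,
and only one if both are. The order $1,\dots,L$ thus gives the first bound.

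Suppose that $\pi$ is a pairing with blocks $\{p,p'\}$ and $\{q,q'\}$, where
$p<q<p'<q'$. Use the order
\[
1,\dots,q-1,\qquad p',p'-1,\dots,q,\qquad p'+1,\dots,L .
\]
Step $p'$ is determined by step $p$, which precedes it. Every other step has a
known end when its turn comes. Step $q$ is the first of its block, and both its
ends are known from steps $q-1$ and $q+1$. So the block $\{q,q'\}$ contributes
a factor $1$, and every other block a factor at most $n$.
\end{proof}

\subsection{Expansion in classical cumulants}

We use two standard properties of the joint cumulants $\kappa$ of random
variables with finite moments (see \cite{Speed}). First,
\[
\esp[Z_1\cdots Z_L]=\sum_{\pi\in\cP(L)}\prod_{B\in\pi}\kappa(Z_\ell:\ell\in B).
\]
By inversion, a cumulant is the corresponding moment plus a universal linear
combination of products of at least two moments. Second, a cumulant vanishes if
its arguments split into two non-empty independent families.

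For a non-empty $B\subset[L]$, put
$\kappa_B=\kappa(m_N^{\eps_\ell}:\ell\in B)$. By Hypothesis~\ref{Hyp}, every
mixed moment of $m_N$ and $\overline{m_N}$ of positive order is $O(1/n)$, so
\[
n\kappa_B=n\,\esp\Big[\prod_{\ell\in B}m_N^{\eps_\ell}\Big]+O(1/n).
\]
Thus $n\kappa_B$ is bounded, and it tends to zero unless $|B|=2$.

Expanding the matrix product gives
$\esp[X_1\cdots X_L]=\sum_{\pi\in\cP(L)}W_\pi$, where
\[
W_\pi(i_0,i_L)=\sum_{i_1,\dots,i_{L-1}\in I}\ \prod_{B\in\pi}
\kappa\big(X_\ell(s_\ell):\ell\in B\big).
\]
The cumulant attached to $B$ equals $\kappa_B$ if the positions
$\theta_\ell(s_\ell)$, $\ell\in B$, all coincide. Otherwise it vanishes by
independence. Only compatible walks therefore contribute, and Lemma~\ref{Count}
yields
\[
\|W_\pi\|\leq\prod_{B\in\pi}|n\kappa_B|,
\]
with an extra factor $1/n$ when $\pi$ is a crossing pairing. Hence
$\|W_\pi\|\to0$ for every $\pi\notin\NC_2(L)$.

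It remains to check that $W_\xi=\esp_\xi(X_1,\dots,X_L)$ for $\xi\in\NC_2(L)$.
As the entries are centered,
\[
W_\xi(i_0,i_L)=\sum_{i_1,\dots,i_{L-1}\in I}\ \prod_{\{p,q\}\in\xi}
\esp\big[X_p(s_p)X_q(s_q)\big].
\]
This expression obeys the nesting rule, whatever the random matrices $X_\ell$
are. Indeed, if $\{p,p+1\}\in\xi$, then $i_p$ occurs only in the factor of this
block. Summing over $i_p$ turns that factor into $D(i_{p-1},i_{p+1})$, where
$D=\esp[X_pX_{p+1}]$. If $L=2$ we are done. Otherwise, since $D$ is
deterministic, summing over $i_{p-1}$ replaces $X_{p-1}$ by $X_{p-1}D$; when
$p=1$, summing over $i_2$ replaces $X_3$ by $DX_3$.\qed

\section{End of the proof of Theorem~\ref{MainTh}}\label{Sec:End}

Let $\cA$ be the $^*$-algebra obtained by adjoining to $\C\Sym_k$
non-commuting indeterminates $m_\sigma$, $\sigma\in\Sym_{2k}$, and their
adjoints. Write $a\mapsto a_N$ for the $^*$-homomorphism sending $u_\eta$ to
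$U_{N,\eta}$ and $m_\sigma$ to $M_{N,\sigma}$. Call \emph{letters} the elements
$u_\eta m_\sigma^\eps u_{\eta'}$. The algebra $\cA$ is spanned by $\C\Sym_k$
and the products of letters. By \eqref{Action}, a letter is sent to a matrix
$X_{\alpha,\eps}$ whose label does not depend on $N$.

\medskip
\noindent{\bf Convergence.}
Let $x_1,\dots,x_L$ be letters and $\xi\in\NC_2(L)$. By Proposition~\ref{Two},
the first application of the nesting rule to
$\esp_\xi(x_{1,N},\dots,x_{L,N})$ produces a convergent scalar times a matrix
$U_{N,\eta}$, with $\eta$ independent of $N$. A letter multiplied by $u_\eta$
is again a letter, so the same is true of all subsequent applications. Thus
\[
\esp_\xi(x_{1,N},\dots,x_{L,N})=t_N\,U_{N,\mu}
\]
for a fixed $\mu\in\Sym_k$ and a convergent sequence $(t_N)$. Set
$\Gamma_\xi(x_1,\dots,x_L)=(\lim t_N)\,u_\mu$.

By Proposition~\ref{Wick} and linearity, for every $a\in\cA$ there is an
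element $\cE(a)\in\C\Sym_k$ such that
\begin{equation}\label{Strong}
\big\|\esp[a_N]-\cE(a)_N\big\|\longrightarrow0,
\end{equation}
and on products of letters it is given by
\begin{equation}\label{Moments}
\cE(x_1\cdots x_L)=\sum_{\xi\in\NC_2(L)}\Gamma_\xi(x_1,\dots,x_L).
\end{equation}
By \eqref{NormToE}, we have $\cE(a)=\lim\cE_N(a_N)$. This is the required
convergence. It also shows that \eqref{Strong} determines $\cE(a)$ uniquely.

\medskip
\noindent{\bf The limit space.}
By this uniqueness, $\cE$ inherits from $\esp$ linearity, unitality and the
identity $\cE(u_\eta au_{\eta'})=u_\eta\cE(a)u_{\eta'}$. For complete
positivity, let $\phi(b)$ be the coefficient of $u_{\id}$ in $b\in\C\Sym_k$.
Given finitely many $a_r\in\cA$ and $b_r\in\C\Sym_k$, put $a=\sum_ra_rb_r$.
Then
\[
\sum_{r,s}\phi\big(b_r^*\,\cE(a_r^*a_s)\,b_s\big)
=\phi\big(\cE(a^*a)\big)=\lim_{N\to\infty}\Phi_N(a_N^*a_N)\geq0 .
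\]
Since $\phi(b^*b')$ is the scalar product of the regular representation, which
is faithful, the matrix $\big(\cE(a_r^*a_s)\big)_{r,s}$ is positive. So
$(\cA,\C\Sym_k,\cE)$ is a $\Sym_k^*$-probability space.

\medskip
\noindent{\bf Circularity.}
For $L=1$ and $L=2$, formula \eqref{Moments} says that $\cK_1=0$ and
$\cK_2=\Gamma_{\{\{1,2\}\}}$ on letters. By their construction, the
$\Gamma_\xi$ obey the nesting rule. Hence $\cK_\xi=\Gamma_\xi$ on letters for
every non-crossing pairing $\xi$.

Let $L\geq3$, and assume by induction that $\cK_\ell$ vanishes on letters for
$3\leq\ell<L$. The span of the letters is stable under left and right
multiplication by $\C\Sym_k$, so $\cK_\xi(x_1,\dots,x_L)=0$ unless $\xi$ is a
pairing or has a single block. Comparing \eqref{FreeMC} with \eqref{Moments}
now gives $\cK_L(x_1,\dots,x_L)=0$. By multilinearity, the family $(m_\sigma)$
is centered and $\Sym_k$-circular.

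\medskip
\noindent{\bf Covariance.}
We have $U_{N,\eta}X_{\beta,\eps'}=X_{(\eta\sqcup\id)\beta,\eps'}$ by
\eqref{Action}. Proposition~\ref{Two} and \eqref{NormToE} then show that
$\cE_N(X_{\alpha,\eps}U_{N,\eta}X_{\beta,\eps'})$ tends to
$\big(\lim n\,\esp[m_N^\eps m_N^{\eps'}]\big)u_{\eta'}$ if
\[
\alpha=(\eta'\sqcup\id)\,\tau\,(\eta\sqcup\id)\,\beta
=\tau(\eta\sqcup\eta')\beta,
\]
and to zero if no $\eta'$ satisfies this equation. Taking $(\alpha,\beta)$
equal to $(\sigma,\tau\sigma')$, $(\tau\sigma,\sigma')$ and $(\sigma,\sigma')$,
with $(\eps,\eps')$ equal to $(1,*)$, $(*,1)$ and $(1,1)$ respectively, gives
\eqref{Cov1}, \eqref{Cov2} and \eqref{Cov3}.\qed

\begin{remark}
Formula \eqref{Strong} says more than Theorem~\ref{MainTh}, since it describes
the whole matrix $\esp[a_N]$ and not only $k!$ of its normalized traces. It
also holds in operator norm: apply it to $a$ and to $a^*$, and use
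$\cE(a^*)=\cE(a)^*$ together with Schur's inequality
$\|A\|_{\mathrm{op}}^2\leq\|A\|\,\|A^*\|$.
\end{remark}

\end{document}
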